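# A Kneser–Pollard theorem for all abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the pairs of finite subsets of an arbitrary abelian group that violate Pollard's inequality for $t$-popular sums. The $t$-popular sumset has a nontrivial stabilizer $H$, and the two sets become $H$-periodic after at most $|H|-2$ changes. The inequality fails by at most $u(|H|-u)$, where $u$ is the residue of $t$ modulo $|H|$. This is a sharp common generalization of the theorems of Kneser and Pollard. It also replaces the constant $4/3$ in a recent theorem of Grynkiewicz and Wang by the optimal constant $9/8$. The proof is modelled on the syzygy theory of three-generated ideals of codimension two.

## 1. Introduction

Let $A,B$ be finite subsets of an abelian group $G$. Let $r_{A,B}(g)$ be the number of pairs $(a,b)\in A\times B$ with $a+b=g$, and put
$$A+_tB=\{g: r_{A,B}(g)\ge t\},\qquad S_t(A,B)=\sum_{i=1}^t|A+_iB|=\sum_{g}\min\{t,r_{A,B}(g)\}.$$
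A set is *$H$-periodic* if it is a union of cosets of the subgroup $H$. It is *periodic* if this holds for some $H\ne0$.

Suppose $|A|,|B|\ge t$. Pollard [P] proved that if $G$ has prime order and $A+_tB\neq G$, then
$$S_t(A,B)\ge t(|A|+|B|-t).\tag{1}$$
For $t=1$ and arbitrary $G$, Kneser's theorem [K] describes what happens when (1) fails. The problem of doing the same for every $t$ is stated explicitly in [GW, §1.3]. The best previous results are of two kinds.

* **Hypothesis (1) fails, weak conclusion.** Extending a lemma of Green and Ruzsa [GR], Hamidoune and Serra showed that (1) fails by at most $\frac14M^2$, where $M$ is the largest size of a coset contained in $A+B$. See [HS], and [G2, GW] for this formulation. This locates one coset in $A+B$, but gives no global structure.

* **Stronger hypothesis, global conclusion.** Grynkiewicz [G1, G2] showed that if $S_t<t|A|+t|B|-2t^2+3t-2$, then there are $A'\subseteq A$ and $B'\subseteq B$ with
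$$|A\setminus A'|+|B\setminus B'|\le t-1,\qquad A'+_tB'=A'+B'=A+_tB.\tag{2}$$
In 2026, Grynkiewicz and Wang [GW] obtained (2) for $t\ge2$ under the weaker hypothesis $S_t<t|A|+t|B|+\lceil-\frac43t^2+\frac23t\rceil$.

These results solve the problem for $t\le2$ and leave a gap for every $t\ge3$. We solve it for all $t$.

**Theorem 1.** *Let $A,B$ be finite subsets of an abelian group with $|A|,|B|\ge t\ge1$, and suppose that (1) fails. Then $A+_tB\ne\emptyset$. Let $H$ be its stabilizer, put $N=|H|$, and write $t=kN+u$ with $0\le u<N$. There are finite $H$-periodic sets $A^*,B^*$ such that, with*
$$\ell=|A\setminus A^*|+|B\setminus B^*|,\qquad \rho=|A^*\setminus A|+|B^*\setminus B|,$$
*the following hold.*

(a) *$\ell<u<N-\rho$. In particular $H\neq0$ and $\ell+\rho\le N-2$.*

(b) *$A+_tB=A^*+_tB^*$, and this set has $|A^*|+|B^*|-(2k+1)N$ elements. We have $r_{A,B}\ge(k+1)N-\rho$ on this set and $r_{A,B}\le kN+\ell$ off it.*

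(c) *$S_t(A,B)\ge t(|A|+|B|-t)-(u-\ell)(N-u-\rho)$.*

(d) *The images of $A^*,B^*$ in $G/H$ satisfy (1) with equality at both levels $k$ and $k+1$.*

**Corollary 2.** *Let $|A|,|B|\ge t$ and $A+_tB\neq\emptyset$. Let $H$ be the stabilizer of $A+_tB$, and let $u$ be the least nonnegative residue of $t$ modulo $|H|$. Then*
$$\sum_{i=1}^t|A+_iB|\ \ge\ t|A|+t|B|-t^2-u(|H|-u).$$

For $t=1$ this is Kneser's theorem, and for groups of prime order it gives Pollard's theorem. Neither is used in the proof. The term $u(|H|-u)$ is attained in examples of Grynkiewicz [G1], which suggest this form of the bound; see also the conjectures in [GW].

**Corollary 3.** *If $|A|,|B|\ge t$ and $S_t(A,B)<t|A|+t|B|-\lfloor 9t^2/8\rfloor$, then (2) holds. For every $t\ge3$ this becomes false if $<$ is replaced by $\le$.*

## 2. Where the method comes from

Burity, Fiel, Ramos and Simis [BFRS] control a three-generated ideal of codimension two through the numerical data of its rank-two syzygy module. A basic step, going back to Ellia and to Dimca–Sticlaru [DS], is that the quotient of this module by a syzygy of least degree is torsion-free.

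To apply this to sumsets, take nonempty finite sets $A,B,C\subset\mathbb C^*$ of sizes $\alpha,\beta,\gamma$, and put
$$J=\Big(\prod_{a\in A}(x-ay),\ \prod_{b\in B}(y-bz),\ \prod_{c\in C}(x-cz)\Big)\subset\mathbb C[x,y,z].$$
Such ideals also occur for triangular line arrangements [MV]. The ideal $J$ defines $T$ reduced points, where $T$ is the number of solutions of $ab=c$. Its syzygy bundle $\mathcal E$ therefore has $c_1=-n$, where $n=\alpha+\beta+\gamma$, and $c_2=\alpha\beta+\beta\gamma+\gamma\alpha-T$.

A syzygy of least total degree $\delta$ gives an exact sequence
$$0\to\mathcal O(-\delta)\to\mathcal E\to\mathcal I_\Gamma(\delta-n)\to0$$
with $\Gamma$ finite. Computing $-c_2(\mathcal E(j))$ in two ways at $j=\alpha+\beta-t$ gives
$$t(\alpha+\beta-\gamma-t)-\#\{(a,b):ab\notin C\}=(j-\delta)(n-\delta-j)-\deg\Gamma.\tag{3}$$
When $C$ is the set of $t$-popular products, the left side is the amount by which (1) fails. So that amount is a product of two linear factors, minus a nonnegative term that vanishes exactly when $J$ is perfect of codimension two.

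A general abelian group does not embed in $\mathbb C^*$, so we prove a combinatorial version of (3) directly (Lemma 4). Its two linear factors cannot reach zero while (1) keeps failing. This lets us deform $A$, $B$ and $t$ continuously without changing the underlying periodic structure (Lemma 5).

We combine this with the Dyson transform, as in [P], and an analysis of pairs of cosets in the spirit of [D, G1]. The proofs below are elementary and do not depend logically on (3).

## 3. States and models

In Sections 3 and 4, $G$ is finite. We identify sets with their indicator functions. We write $|a|=\sum_g a(g)$, and $*$ denotes convolution.

### States

A *state* is a triple $\sigma=(a,b,t)$ with $a,b:G\to[0,1]$ and real $t\ge0$. It is *integral* if $a,b$ are sets and $t$ is an integer. For $C\subseteq G$ put
$$D_C(\sigma)=t(|a|+|b|-|C|-t)-\sum_{g\notin C}(a*b)(g),$$
$$D(\sigma)=\max_C D_C(\sigma)=t(|a|+|b|-t)-\sum_g\min\{t,(a*b)(g)\}.$$
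The maximum is attained whenever $\{a*b>t\}\subseteq C\subseteq\{a*b\ge t\}$.

Let $\Omega=\Omega(G)$ be the set of states with $D>0$. Two states are *linked* if they lie in the same path component of $\Omega$.

The function $D_C$ is affine in $a$, affine in $b$, and concave in $t$. This gives the following rule, which we use repeatedly.

> If two states differ in only one of their three entries, and $D_C>0$ at both, then they are linked.

For sets, adding a new element $y$ to $A$ changes $D_C$ by
$$t-|(y+B)\setminus C|,\tag{4}$$
and symmetrically for $B$.

### Models

A *model* is a quadruple $(H,A^*,B^*,k)$. Here $H$ is a subgroup, of order $N$, the sets $A^*,B^*$ are $H$-periodic and possibly empty, and $k\ge0$ is an integer. The function $r^*=r_{A^*,B^*}$ is constant on $H$-cosets and takes values in $N\mathbb Z$. Put
$$P=\{r^*\ge(k+1)N\}.$$

For a state $\sigma$, write $a-1_{A^*}=a^+-a^-$, where $a^+\ge0$ is supported off $A^*$ and $a^-\ge0$ is supported on $A^*$. Define $b^\pm$ likewise, and put
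$$\ell=|a^+|+|b^+|,\qquad\rho=|a^-|+|b^-|,$$
$$p=t-kN-\ell,\qquad q=(k+1)N-\rho-t.$$
These are affine functions of $\sigma$, and $p+q+\ell+\rho=N$. The model *captures* $\sigma$ if $p,q>0$. If it captures an integral state, then $p,q\ge1$, so $N\ge2$.

From $a*b-r^*=(a-1_{A^*})*b+1_{A^*}*(b-1_{B^*})$ we get $r^*-\rho\le a*b\le r^*+\ell$. Hence
$$a*b\ge t+q\ \text{ on }P,\qquad a*b\le t-p\ \text{ off }P.\tag{5}$$
In particular $D=D_P$ whenever $p,q\ge0$.

The *vertices* of the model are the following states:

* $v_0=(A^*,B^*,kN)$ and $v_1=(A^*,B^*,(k+1)N)$;
* those obtained from $v_0$ by removing one $H$-coset from one of its two sets;
* those obtained from $v_1$ by adding one new $H$-coset to one of its two sets.

At each vertex we have $p,q\ge0$, $pq=0$ and $D_P\in N^2\mathbb Z$. The model is *good* if $D_P\le0$ at every vertex.

**Lemma 4.** *For every model,*
$$D_P=pq-\Theta+L,$$
*where $L$ is affine, $\Theta\ge0$, and $\Theta=0$ if at most one of $a^\pm,b^\pm$ is nonzero. If $p,q\ge0$, then*
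$$L(\sigma)=\sum_v\lambda_vD_P(v),$$
*where $v$ runs over the vertices, $\lambda_v\ge0$, $\lambda_{v_0}=q/N$ and $\lambda_{v_1}=p/N$.*

*Proof.* Write $\langle f,h\rangle=\sum_{y+z\notin P}f(y)h(z)$ and put
$$\Theta=\ell\rho+\langle a^+-a^-,\,b^+-b^-\rangle.$$
Then $\Theta\ge\ell\rho-|a^+||b^-|-|a^-||b^+|\ge0$, and $\Theta$ vanishes in the stated case.

Put $u=t-kN$. Modulo affine functions,
$$D_P\equiv u(\ell-\rho-u)-\langle a^+-a^-,\,b^+-b^-\rangle,\qquad pq\equiv u(\ell-\rho-u)+\ell\rho.$$
So $L=D_P-pq+\Theta$ is affine. It agrees with $D_P$ at the vertices, and it depends only on $t$ and the sums of $a$ and $b$ over $H$-cosets.

Give $v_0,v_1$ the stated weights. Give the vertex that adds a coset $R$ to $A^*$ the weight $\frac1N\sum_Ra^+$. Give the vertex that removes $R$ from $A^*$ the weight $\frac1N\sum_Ra^-$. Do the same for $B^*$. The weights sum to $1$, and $\sum\lambda_vv$ has the same $t$ and the same coset sums as $\sigma$. The formula follows. ∎

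**Lemma 5.** *Suppose that a good model captures $\sigma\in\Omega$. Then:*

(i) *$D(\sigma)\le pq$, and the model captures every state linked to $\sigma$.*

(ii) *$D(v_0)=D(v_1)=0$. Consequently*
$$|A^*|+|B^*|-|P|=(2k+1)N,\qquad\sum_{g\notin P}r^*(g)=k(k+1)N^2.$$

(iii) *The number $|(y+B^*)\setminus P|$ is at most $kN$ if $y\in A^*$, and at least $(k+1)N$ if $y\notin A^*$. The same holds with $A^*$ and $B^*$ exchanged.*

(iv) *$H$ is the stabilizer of $P$.*

*Proof.* (i) By Lemma 4, $D=D_P\le pq$ whenever $p,q\ge0$. A path leaving the region $p,q>0$ must therefore pass through a state with $D\le0$.

(ii) If $D_P(v_1)<0$, then $D_P(v_1)\le-N^2$, and Lemma 4 gives $D(\sigma)\le pq-pN\le0$. This is a contradiction, and the same argument applies to $v_0$. So the quadratic $t\mapsto D_P(A^*,B^*,t)$ has roots $kN$ and $(k+1)N$. Comparing coefficients gives the two formulas.

(iii) By (ii), the value of $D_P$ at the vertex removing $y+H$ from $A^*$ is $N(|(y+B^*)\setminus P|-kN)$. Its value at the vertex adding $y+H$ is $N((k+1)N-|(y+B^*)\setminus P|)$. These values are nonpositive because the model is good.

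(iv) The stabilizer $K$ of $P$ contains $H$; let $m=[K:H]$. By (iii), $A^*$ and $B^*$ are $K$-periodic. Then (ii) gives $m\mid 2k+1$ and $m^2\mid k(k+1)$. So $m^2$ divides $(2k+1)^2-4k(k+1)=1$. ∎

Theorem 1 will follow from the next statement.

**Theorem 6.** *For every finite abelian group $G$, every integral state in $\Omega(G)$ is captured by a good model.*

We first show that, in an induction on $|G|$, it suffices to find one periodic set $C$ with $D_C>0$.

**Lemma 7.** *Assume Theorem 6 for all proper quotients of $G$. If $D_C(\sigma)>0$ for some periodic set $C$, then a good model captures $\sigma$.*

*Proof.* Let $C$ be $H$-periodic with $N=|H|\ge2$. By Lemma 5(i), we may replace $\sigma$ by any linked state.

Moving $a$ and $b$ linearly to their averages over $H$-cosets does not change $D_C$. Since $D_C$ is affine in each of $a$ and $b$, we can then replace first $a$, and next $b$, by an $H$-periodic set without decreasing $D_C$. So assume $\sigma=(A^*,B^*,t)$ with $A^*,B^*$ both $H$-periodic.

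Suppose first that $t\in N\mathbb Z$. Then $(A^*/H,B^*/H,t/N)$ is an integral state in $\Omega(G/H)$, so a good model captures it. Taking preimages in $G$ multiplies $p,q$ by $N$ and the vertex values by $N^2$. We obtain a good model capturing $\sigma$.

Otherwise the model $(H,A^*,B^*,\lfloor t/N\rfloor)$ captures $\sigma$. If it is good, we are done. If not, some vertex $v$ has $D_P(v)\ge N^2$. On the segment $\sigma_\theta=(1-\theta)\sigma+\theta v$ we have $\Theta=0$ and
$$(pq)(\sigma_\theta)\ge(1-\theta)^2(pq)(\sigma)\ge(1-\theta)(pq)(\sigma)-\tfrac14\theta N^2.$$
By Lemma 4,
$$D_P(\sigma_\theta)\ge(1-\theta)D(\sigma)+\tfrac34\theta N^2>0.$$
So $\sigma$ is linked to $v$, and the first case applies to $v$. ∎

## 4. Proof of Theorem 6

Call an integral state in $\Omega$ *bad* if no good model captures it. Suppose that bad states exist. Choose one, $(A,B,t)$, with $|G|$ minimal and then with $\beta=|B|$ minimal. The group is nontrivial, since the trivial group has no integral state with $D>0$.

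By Lemma 5(i), an integral state linked to a bad state is bad. By Lemma 7 and (5), an integral state in $\Omega$ is bad if and only if no periodic $C$ has $D_C>0$. Since $A+_tB$ is periodic whenever $A$ or $B$ is, we obtain:
$$\text{in a bad state, none of }A,\ B,\ A+_tB\text{ is periodic.}\tag{6}$$
We will reach a bad state whose second set is periodic.

### Step 1. A model for the Dyson transform

The empty set is periodic, so $\{r_{A,B}>t\}\ne\emptyset$. Thus $\beta>t\ge1$. Choose distinct $y,y'\in B$. By (6), there is $z\in A$ with $z+y'-y\notin A$. After translating $B$ by $z-y$, we have $0<|A\cap B|<\beta$.

Since $r_{G\setminus A,B}=\beta-r_{A,B}$, direct substitution gives
$$D_{G\setminus C}(G\setminus A,\,B,\,\beta-t)=D_C(A,B,t).$$
So $(G\setminus A,B,\beta-t)$ is also bad. Passing to it if $|A\cap B|<t$, we may assume
$$t\le|A\cap B|<\beta.$$
Denote the present set $B$ by $B_0$, so that $|B_0|=\beta$.

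For any state $\sigma=(a,b,t)$, put $i=\min(a,b)$ and $\sigma^\flat=(\max(a,b),i,t)$. Then
$$a*b=\max(a,b)*i+(a-i)*(b-i).\tag{7}$$
Hence $D_C(\sigma^\flat)\ge D_C(\sigma)$ for all $C$. The map $\sigma\mapsto\sigma^\flat$ is continuous, so it sends linked states to linked states.

By the minimality of $\beta$, a good model $(H,U,I,k)$ captures $(A\cup B,A\cap B,t)$. By Lemma 5(i), it captures $\sigma^\flat$ for every $\sigma$ linked to $(A,B,t)$. **We fix this model. The symbols $\ell,\rho,p,q$ now refer to the transform of the current state.**

We have $I\neq\emptyset$, because $\ell<t\le|A\cap B|$. We also have $I\subseteq U$. Indeed, every element of a coset in $I\setminus U$ would contribute to $\ell$ or to $\rho$, whereas $\ell+\rho<N$.

Put
$$C=A+_tB,\qquad A'=A\setminus B,\qquad B'=B\setminus A,\qquad r'=r_{A',B'}.$$
By (5) and (7), $C\supseteq P$. Put $X=C\setminus P$ and $x=|X|$. The same formulas show that $r'\ge p$ on $X$. Together with Lemma 5(i), they give
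$$0<D_C(A,B,t)\le pq-px-\sum_{g\notin C}r'(g).$$
Thus
$$px+\sum_{g\notin C}r'(g)<pq.\tag{8}$$
In particular $x<q$, and
$$\sum_{g\notin P}\min\{p,r'(g)\}<pq.\tag{9}$$
These conclusions hold for every integral state linked to ours, with its own $C,X,A',B'$.

### Step 2. Normalization

Keep $C$ fixed during this step. For $y\in I$, Lemma 5(iii) gives
$$|(y+(U\cup A\cup B))\setminus C|\le kN+\ell<t.$$
By (4), adding $I$ to $A$ and then to $B$ does not decrease $D_C$. For $y\notin U$, we have
$$|(y+I)\setminus C|\ge(k+1)N-x>t.$$
So we can next delete from $A$ and $B$ all elements outside $U$, again without decreasing $D_C$. These changes increase $q$ by at least $|I\setminus B_0|$.

By Lemma 5(ii), lowering $t$ by one changes $D_C$ by
$$2t-1-(|A|+|B|-|C|)=p-q+x-1.$$
This is nonnegative if $p>q$. The move lowers $p$ and raises $q$, and we repeat it until $p\le q$.

We have reached a linked bad state, again denoted $(A,B,t)$, with
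$$I\subseteq A\cap B,\quad A\cup B\subseteq U,\quad p\le q,\quad |I\setminus B_0|<q,\quad B\setminus I\subseteq B_0.\tag{10}$$
Redefine $C,X,x,A',B',r'$ for this state.

### Step 3. The set $X$ lies in one coset

Call the $H$-cosets in $U\setminus I$ *middle cosets*. Their union contains $A'\cup B'$. Two middle cosets $R,S$, possibly equal, are *adjacent* if $R+S$ is disjoint from $P$.

Let $d(R)$ be the number of middle cosets adjacent to $R$. Define $n(R)$ by $|(y+I)\setminus P|=n(R)N$ for $y\in R$. Lemma 5(iii) gives
$$n(R)\le k,\qquad n(R)+d(R)\ge k+1.\tag{11}$$
In particular $d(R)\ge1$.

Put $a_R=|A'\cap R|$ and $b_R=|B'\cap R|$. Then
$$a_R+b_R\ge N-\ell-\rho=p+q.\tag{12}$$
Say that $R$ has *type A* if $b_R<p$, has *type B* if $a_R<p$, and is *mixed* otherwise. By (12), type A implies $a_R>q$ and type B implies $b_R>q$. Since $p\le q$, the three classes are disjoint.

Suppose that $R,S$ are adjacent and $a_R,b_S\ge p$. The function $f=r_{A'\cap R,\,B'\cap S}$ is bounded by $\mu=\min(a_R,b_S)$, so $\min(p,f)\ge pf/\mu$. Therefore
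$$\sum_{g\in R+S}\min\{p,r'(g)\}\ge p\max(a_R,b_S).\tag{13}$$
By (9), this forces $a_R,b_S<q$.

It follows that every neighbour of a type A coset has type A, and likewise for type B. Hence every neighbour of a mixed coset is mixed.

Let $R,S$ be adjacent mixed cosets. One of $a_R,b_R$ is at least $(p+q)/2$. Applying (13) to $(R,S)$ or to $(S,R)$ shows that $R+S$ contributes more than $pq/2$ to (9). So all adjacent pairs of mixed cosets have the same sum. Call this coset $Z$, if it exists.

Let $E$ consist of the elements of $B'$ in type A cosets and the elements of $A'$ in type B cosets. Put $e=|E|$. We claim that
$$e<p,\qquad e+x<q.\tag{14}$$

For each $y\in E$, choose a coset $S$ adjacent to the coset of $y$. Pair $y$ with all elements of $A'\cap S$ if $y\in B'$, and with all elements of $B'\cap S$ if $y\in A'$. For fixed $y$, these pairs in $A'\times B'$ have distinct sums, all outside $P$. There are more than $q$ of them, and by (12) there are at least $p+q-e$. Different elements $y$ give different pairs, because each pair has exactly one entry in $E$.

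If $e\ge p$, then $p$ elements of $E$ give more than $pq$ pairs, with each sum occurring at most $p$ times. This contradicts (9), so $e<p$. For each $y$, at most $x$ of the sums lie in $C$. So (8) gives
$$px+e(p+q-e-x)<pq.$$
This says $(p-e)(q-e-x)>0$, which proves (14).

A pair in $A'\times B'$ with sum outside $P$ lies in adjacent middle cosets. Either these are mixed, or the pair has an entry in $E$. Pairs of the second kind contribute at most $e<p$ to any value of $r'$. But $r'\ge p$ on $X$, and $X\ne\emptyset$ by (6). Hence mixed cosets exist, and $X\subseteq Z$.

Let $W$ be the union of the mixed cosets, and put $Y=Z\setminus X$. The unique neighbour of a mixed coset $R$ is $Z-R$. So $Z-W=W$, and $n(R)=k$ by (11). For $y\in W$, the set $y+I$ misses $Z$, and therefore
$$|(y+I)\setminus C|=kN\qquad(y\in W).\tag{15}$$

### Step 4. The set $Y$ has fewer than $\beta$ elements

Choose adjacent mixed cosets $R,S$. By (12), we can order them so that $a_R+b_S\ge p+q$. Since $a_R<q$, we have $b_S>p$.

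Each element of $B'\cap S$ has at least $a_R-x$ partners in $A'\cap R$ with sum outside $C$. So (8) gives
$$px+b_S(a_R-x)<pq\le p(a_R+b_S-p).$$
This rearranges to $(b_S-p)(a_R-p-x)<0$. Hence $x>a_R-p\ge q-b_S$. Using (10) and $|I|\ge N$, we obtain
$$|Y|=N-x<N-q+b_S<|I\cap B_0|+b_S\le|B_0|=\beta.\tag{16}$$

### Step 5. Making the sets periodic outside $W$

From now on, $C$ and all numerical parameters stay fixed. Let $y$ lie in a type A coset $R$. All neighbours $S$ of $R$ have type A. Summing over them, (11) and (14) give
$$|(y+B)\setminus C|\le n(R)N+\sum_S|B\cap S|\le kN+\ell+e<t,$$
$$|(y+A)\setminus C|\ge n(R)N+\sum_S|A\cap S|-x\ge(k+1)N-\rho-e-x>t.$$
By (4), we can add all type A cosets to $A$, and then delete them from $B$, without decreasing $D_C$. The symmetric estimates for type B cosets involve only $I$ and type B cosets, so they are unaffected. We make the symmetric changes there.

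Let $(A_1,B_1,t)$ be the resulting bad state. Each non-mixed middle coset lies in one of $A_1,B_1$ and misses the other. Nothing has changed on $W$. Put
$$A_W=A\cap W,\qquad B_W=B\cap W,\qquad s=|A_W|+|B_W|-|W|.$$
Then $|A_1|+|B_1|=|U|+|I|+s$, and
$$r_{A_1,B_1}=r_{U,I}+1_I*(1_{A_W}+1_{B_W}-1_W)+r_{A_1\setminus I,\,B_1\setminus I}.$$

Sum the three terms on the right over $G\setminus C$.

* The first gives at least $k(k+1)N^2-kNx$, by Lemma 5(ii) and because $r_{U,I}\le kN$ on $X$.
* The second gives $kNs$, by (15).
* The third gives $m=\#\{(y,z)\in A_W\times B_W:y+z\in Y\}$, since adjacent cosets belong to the same class.

Put $u=t-kN$, a positive integer. Then
$$\begin{aligned}0<D_C(A_1,B_1,t)&\le t\big((2k+1)N+s-x-t\big)-k(k+1)N^2+kNx-kNs-m\\&=u(|Y|+s-u)-m.\end{aligned}\tag{17}$$

### Step 6. A smaller violation of Pollard's bound

Put $h=r_{-A_W,Y}$, so that $h(y)=|(y+A_W)\cap Y|$. This function is supported on $Z-W=W$, and $\sum_{y\in B_W}h(y)=m$. So (17) gives
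$$D_{W\setminus B_W}(-A_W,\,Y,\,u)=u(|Y|+s-u)-m>0.$$
By (16) and the minimality of $\beta$, the integral state $(-A_W,Y,u)$ is captured by a model $(K,A^\circ,Y^\circ,k^\circ)$. By (5), the set $Q=\{h\ge u\}\subseteq W$ is the $K$-periodic set $\{r_{A^\circ,Y^\circ}\ge(k^\circ+1)|K|\}$.

We claim that $Q$ is $K_0$-periodic for some nonzero subgroup $K_0\le H$. If $Q=\emptyset$, take $K_0=H$. Otherwise $Y^\circ\ne\emptyset$. At most $|K|-2$ elements of $Y^\circ$ are missing from $Y$, so $Y$ contains two elements of one $K$-coset. Since $Y$ lies in the $H$-coset $Z$, the subgroup $K_0=K\cap H$ is nonzero. This proves the claim.

For $y\in W$, (15) gives $|(y+A_1)\setminus C|=kN+h(y)$. So the coefficient (4) for membership of $y$ in the second set is $u-h(y)$. Replacing $B_1$ by
$$B_2=(B_1\setminus W)\cup(W\setminus Q)$$
therefore does not decrease $D_C$. Hence $(A_1,B_2,t)$ is bad.

But $B_1\setminus W$ and $W$ are $H$-periodic, so $B_2$ is $K_0$-periodic. This contradicts (6) and proves Theorem 6. ∎

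## 5. Proofs of the main results

**Proof of Theorem 1.** If $A+_tB$ were empty, then $S_t=|A||B|\ge t(|A|+|B|-t)$, contrary to the hypothesis. So it is nonempty.

Suppose that $G$ is finite. By Theorem 6, a good model $(H,A^*,B^*,k)$ captures $(A,B,t)$. By (5), $P=A+_tB$, and by Lemma 5(iv), $H$ is its stabilizer. Put $u=t-kN$. Then $p=u-\ell$ and $q=N-u-\rho$ are positive. This gives (a), and shows that $k,u$ are the quotient and remainder in the statement. Part (b) follows from (5) and Lemma 5(ii). Parts (c) and (d) follow from Lemma 5(i) and (ii).

In general, we may replace $G$ by the subgroup generated by $A\cup B$, which contains the stabilizer of $A+_tB$. Write $G=G_0\oplus\mathbb Z^d$ with $G_0$ finite. Choose a prime $\pi>|A+B|$ so large that
$$\varphi:G\to G_0\oplus(\mathbb Z/\pi\mathbb Z)^d$$
is injective on $A+B+G_0$. Then $\varphi$ is also injective on $A+G_0$ and on $B+G_0$, and it preserves representation counts for subsets of these two sets.

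Apply the finite case to $\varphi(A),\varphi(B)$. The resulting stabilizer $H$ has order at most $|A+B|<\pi$, so $H\le G_0$. By injectivity, it is also the stabilizer of $A+_tB$. Since $\rho<|H|$, the two periodic sets lie in $\varphi(A)+H$ and $\varphi(B)+H$. They lift uniquely to $H$-periodic subsets of $A+H$ and $B+H$, and (a)–(d) transfer to these lifts. ∎

**Proof of Corollary 2.** If (1) holds, there is nothing to prove. Otherwise apply Theorem 1(a) and (c). ∎

**Sharpness** (compare [G1, Example 1]). Let $H$ have order $N$, let $k\ge0$ and $0<u<N$, and put $t=kN+u$. In $\mathbb Z\times H$, take $A=B=\{0,\dots,k\}\times H$. Then $A+_tB=\{k\}\times H$, and
$$S_t(A,B)=k(k+1)N^2+tN=t(|A|+|B|-t)-u(N-u).\tag{18}$$
So Corollary 2 is sharp for all such $H,k,u$.

**Proof of Corollary 3.** The hypothesis says that (1) fails by more than $\lfloor t^2/8\rfloor$. Apply Theorem 1. If $k\ge1$, then $N\le t-u$, so (1) fails by at most
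$$u(N-u)\le u(t-2u)\le\lfloor t^2/8\rfloor.$$
Hence $k=0$ and $u=t$.

Put $A'=A\cap A^*$ and $B'=B\cap B^*$. This removes $\ell\le t-1$ elements, and $A'+B'\subseteq A^*+B^*=A+_tB$. Every element of $A^*+B^*$ has at least $N-\rho>t$ representations in $A'+B'$. This proves (2).

For optimality, let $t\ge3$ and let $u$ be an integer nearest to $t/4$. Then $u(t-2u)=\lfloor t^2/8\rfloor\ge1$. Take $N=t-u$ and $k=1$ in (18). We get
$$S_t=t|A|+t|B|-\lfloor9t^2/8\rfloor,\qquad A+_tB=\{1\}\times H.$$
If $A'+B'=A+_tB$, then each of $A'$ and $B'$ lies in a single $H$-coset. At least $2N>t$ elements must then have been removed, so (2) fails. ∎
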